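\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}

\title[The Willmore term in the magnitude function]{The Willmore term in the magnitude function: a corrected formula with an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the fourth coefficient in the large-scale expansion of the magnitude of a smooth, compact domain in $\R^n$, for odd $n\geq 3$. A theorem of Gimperlein and Goffeng states that this coefficient is a multiple of the Willmore energy of the boundary. We show that the statement is false in every such dimension: a multiple of the total scalar curvature of the boundary has to be added. We prove the corrected formula, with explicit constants, by inserting one test function into Meckes' variational principle. Their conclusion that the Leinster-Willerton conjecture fails for every choice of universal coefficients remains valid.
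\end{abstract}

\maketitle

\section*{Introduction}

Magnitude is a measure of the size of a metric space, which Leinster \cite{leinster} derived from the Euler characteristic of a category. For a finite set $\Xi\subset\R^n$, the number $\mathrm{Mag}(\Xi)$ is the sum of the entries of the inverse of the matrix $(\e^{-|x-y|})_{x,y\in\Xi}$. For a compact set $X\subset \R^n$ one takes the supremum over finite subsets, and the magnitude function of $X$ is $\mathcal{M}_X(R):=\mathrm{Mag}(R\cdot X)$, $R>0$. The survey \cite{leinmeck} describes the general theory.

Leinster and Willerton \cite{leinwill} predicted that $\mathcal{M}_X(R)=\sum_{k=0}^n V_k(X)R^k/(k!\omega_k)$ for convex $X$, with $V_k$ the intrinsic volumes and $\omega_k$ the volume of the unit ball $B_k\subset\R^k$. The exact formulas for odd-dimensional balls, due to Barcel\'o and Carbery \cite{barcarbs} and Willerton \cite{will}, contradict this from dimension five on. For a smooth, compact domain in dimension $n=2m-1$, Gimperlein and Goffeng \cite{gimpgoff} obtained an expansion $n!\omega_n\mathcal{M}_X(R)\sim\sum_{j\geq 0}c_j(X)R^{n-j}$ at $R=\infty$, beginning with
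\begin{equation}
\label{firstthree}
c_0(X)=\vol_n(X),\quad c_1(X)=m\,\vol_{n-1}(\partial X),\quad c_2(X)=m^2(m-1)\int_{\partial X}H\,\rd S.
\end{equation}
Throughout, $\kappa_1,\dots,\kappa_{n-1}$ are the principal curvatures of $\partial X$, positive for a ball, and
$$H:=\frac{1}{n-1}\sum_i\kappa_i,\qquad \scal:=\sum_{i\neq j}\kappa_i\kappa_j,\qquad \mathcal{W}(\partial X):=\int_{\partial X}H^2\,\rd S$$
are its mean curvature, scalar curvature and Willmore energy. On convex domains the quantities \eqref{firstthree} are multiples of $V_n$, $V_{n-1}$ and $V_{n-2}$. This suggests a weaker form of the prediction, formulated in \cite{willmore}:

\begin{conj}
\label{weakconj}
In each dimension $n$ one can choose numbers $\gamma_{k,n}$ so that every compact convex $X\subset\R^n$ satisfies $\mathcal{M}_X(R)-\sum_{k=0}^n\gamma_{k,n}V_k(X)R^k\to 0$ as $R\to\infty$.
\end{conj}

Gimperlein and Goffeng deduce the failure of Conjecture \ref{weakconj} from their main result \cite[Theorem 2]{willmore}, which asserts that for odd $n\geq 3$ and all smooth, compact domains
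\begin{equation}
\label{oldformula}
c_3(X)=\lambda_n\mathcal{W}(\partial X)\quad\text{with a constant }\lambda_n\neq 0.
\end{equation}
We give a short computation of $c_3$, and it shows that \emph{\eqref{oldformula} is false as stated}. Under the same hypotheses we prove the following in its place.

\begin{thm}
\label{main}
Let $n=2m-1\geq 3$, and let $X\subset\R^n$ be a compact domain with smooth boundary. Then
$$n!\omega_n\mathcal{M}_X(R)=\sum_{j=0}^3c_j(X)R^{n-j}+O(R^{n-4}),\quad\text{as }R\to\infty,$$
where $c_0,c_1,c_2$ are given by \eqref{firstthree} and
\begin{equation}
\label{newformula}
c_3(X)=-\frac{m(m-1)^2}{2}\,\mathcal{W}(\partial X)+\frac{m(2m^2+1)}{12}\int_{\partial X}\scal\,\rd S.
\end{equation}
\end{thm}

The Willmore energy therefore does occur, with a nonzero coefficient, and $c_3$ determines it once the total scalar curvature is known. For $n=3$ the Gauss-Bonnet theorem turns \eqref{newformula} into
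$$c_3(X)=6\pi\chi(\partial X)-\mathcal{W}(\partial X),$$
which is positive for a ball and negative for a solid torus. Remark \ref{checks} compares \eqref{newformula} with exact solutions, and Remark \ref{gap} identifies a step of \cite{willmore} that fails.

The arguments of \cite{gimpgoff,willmore} go through layer potentials, a matrix-valued Dirichlet-Neumann operator and the pseudodifferential calculus with parameter. The later treatment of arbitrary dimensions in \cite{ggl} is also pseudodifferential, and quotes \eqref{oldformula} from \cite{willmore}. We need neither these tools nor the existence of the expansion. The only fact about magnitude that we use is Meckes' description of it as a minimal Sobolev norm \cite{meckes}. We write down an approximate minimizer and integrate it.

The ingredients have the following precedents. Leinster and Meckes \cite{leinmeck} showed that the integral of the exact minimizer gives the magnitude, and Willerton \cite{willpot} applied this to balls. Lemma \ref{comparison} is a version of their identity with an error term. Our test function is a boundary layer, in the sense of Vishik and Lyusternik \cite{vishik}, for the exterior problem studied in \cite{barcarbs}. Conjugating the Laplacian by the square root of the Jacobian is a standard device in tubular neighborhoods, see for instance \cite{dacosta}.\\

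One family of convex bodies, the flat ellipsoids already used in \cite{willmore}, refutes both \eqref{oldformula} and Conjecture \ref{weakconj}. For convex $X$, Steiner's formula \cite{schneider} reads
$$\sum_{j=1}^n\omega_jV_{n-j}(X)r^j=\vol_n\big((X+rB_n)\setminus X\big)=\int_0^r\int_{\partial X}\prod_i(1+t\kappa_i)\,\rd S\,\rd t,$$
and the coefficient of $r^3$ gives $\int_{\partial X}\scal\,\rd S=8\pi V_{n-3}(X)$. For $0<a\leq 1$ let $X_a$ be the solid ellipsoid with boundary
$$\partial X_a=\{(\eta\cos\theta,a\sin\theta):\eta\in S^{n-2},\ |\theta|\leq\pi/2\}.$$
For the ball $X_1=B_n$ we have $H=1$ and $\scal=(2m-2)(2m-3)$, so
\begin{equation}
\label{ball}
\frac{c_3(B_n)}{n\omega_n}=\frac{m(m-1)}{6}\big((2m^2+1)(2m-3)-3(m-1)\big)>0.
\end{equation}
Now let $a\to 0$. On the band $|\theta|\leq a$, the speed $\ell=(\sin^2\theta+a^2\cos^2\theta)^{1/2}$ of a meridian lies between $a$ and $\sqrt2a$. The area of the band is thus comparable to $a^2$, and the curvature $a\ell^{-3}$ of the meridian is comparable to $a^{-2}$ there. The other principal curvatures are positive, so $\mathcal{W}(\partial X_a)\geq ca^{-2}$ for some $c>0$. Since $V_{n-3}(X_a)\leq V_{n-3}(B_n)$ by monotonicity, \eqref{newformula} gives $c_3(X_a)\to-\infty$.

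Hence $c_3$ changes sign, and by continuity has a zero, along a family on which $\mathcal{W}$ and $V_{n-3}$ are both positive. We conclude:

\begin{cor}
Let $n\geq 3$ be odd. On the class of smooth convex bodies $X\subset\R^n$, the coefficient $c_3(X)$ is a constant multiple neither of $V_{n-3}(X)$ nor of $\mathcal{W}(\partial X)$. In particular, Conjecture \ref{weakconj} and Equation \eqref{oldformula} both fail in dimension $n$.
\end{cor}

\section*{Background and notation}

Let $n=2m-1$ and $X$ be as in Theorem \ref{main}, and put $\Omega:=\R^n\setminus X$ and $\eps:=1/R$. Functions are real-valued. We use the differential operator $P:=(1-\eps^2\Delta)^m$ and the associated inner product on $H^m(\R^n)$,
$$(u,\varphi)_\eps:=\int_{\R^n}(1+\eps^2|\xi|^2)^m\,\widehat{u}(\xi)\overline{\widehat{\varphi}(\xi)}\,\rd\xi,$$
where the Fourier transform is unitary. The next statement is Meckes' variational principle for $R\cdot X$, after the substitution $x\mapsto Rx$. It holds for any compact subset of $\R^n$.

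\begin{prop}[{\cite[Theorem 4.1 and Section 5]{meckes}}]
\label{variational}
We have
$$n!\omega_nR^{-n}\mathcal{M}_X(R)=\min\{\|h\|_\eps^2: h\in H^m(\R^n),\ h=1\text{ on }X\}.$$
\end{prop}

Consequently, the magnitude can be read off from any competitor which nearly solves $Pu=0$ in $\Omega$.

\begin{lem}
\label{comparison}
Let $u\in H^m(\R^n)$ have compact support, with $u=1$ on $X$ and $u|_\Omega\in C^\infty(\overline{\Omega})$. Put $f:=P(u|_\Omega)$. Then
$$\Big|n!\omega_nR^{-n}\mathcal{M}_X(R)-\int_{\R^n}u\,\rd x\Big|\leq\int_\Omega\big(|f|\,|u-1|+f^2\big)\,\rd x.$$
\end{lem}

\begin{proof}
As $\partial X$ is smooth, any $\varphi\in H^m(\R^n)$ which vanishes on $X$ is a limit in $H^m$ of functions in $C_c^\infty(\Omega)$, see \cite[Theorem 5.29]{adams}. For such $\varphi$ we therefore have
\begin{equation}
\label{weak}
(u,\varphi)_\eps=\int_\Omega f\varphi\,\rd x.
\end{equation}
Choose $\psi\in C_c^\infty(\R^n)$ equal to $1$ near the support of $u$. Then $(u,\psi)_\eps=\int uP\psi\,\rd x=\int u\,\rd x$, and \eqref{weak} with $\varphi=u-\psi$ gives
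$$\|u\|_\eps^2=\int_{\R^n}u\,\rd x+\int_\Omega f\,(u-1)\,\rd x.$$
Next take $\varphi=u-h$, where $h$ is the minimizer in Proposition \ref{variational}. Minimality implies $(h,\varphi)_\eps=0$, so that
$$\|u\|_\eps^2-\|h\|_\eps^2=\|\varphi\|_\eps^2=(u,\varphi)_\eps\leq\|f\|_{L^2(\Omega)}\|\varphi\|_\eps.$$
Thus $0\leq\|u\|_\eps^2-\|h\|_\eps^2\leq\|f\|_{L^2(\Omega)}^2$, and the lemma follows.
\end{proof}

Let $\nu$ be the outward unit normal of $X$. For a small, fixed $\delta>0$ we use the coordinates $x=y+t\nu(y)$, with $y\in\partial X$ and $0\leq t\leq\delta$, on a collar in $\overline{\Omega}$. In these coordinates
$$\rd x=w^2\,\rd t\,\rd S(y),\qquad w(y,t):=\prod_i(1+t\kappa_i(y))^{1/2}.$$
The function $w$ is smooth and positive. We write $\sum_j w_j(y)t^j$ for its Taylor series in $t$. Expanding $w^2$ shows that
\begin{equation}
\label{taylor}
w_0=1,\qquad w_1=(m-1)H,\qquad w_1^2+2w_2=\tfrac12\scal.
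\end{equation}
The Laplacian is $\Delta=w^{-2}\partial_tw^2\partial_t+\Delta_t$, where $\Delta_t$ is the Laplace-Beltrami operator of the parallel hypersurface at distance $t$. Conjugation by $w$ removes the term of first order in $\partial_t$:
\begin{equation}
\label{conjugation}
w\Delta w^{-1}=\partial_t^2-Q_t,\qquad Q_t:=\frac{\partial_t^2w}{w}-w\Delta_tw^{-1}.
\end{equation}
Here $Q_t$ is a smooth family of differential operators on $\partial X$, and $Q_0=2w_2-\Delta_{\partial X}$.

Finally, we need some functions of one variable $s\geq 0$. Put $\phi_0:=0$ and
$$\phi_k(s):=\e^{-s}\sum_{i=0}^{k-1}\frac{s^i}{i!}\quad(k\geq 1),\qquad g(s):=\frac{s^m\e^{-s}}{(m-1)!},\qquad L:=1-\partial_s^2.$$
Note that $\phi_k(s)=1+O(s^k)$ as $s\to 0$. For $k\geq1$ we have $\phi_k'=-s^{k-1}\e^{-s}/(k-1)!$, so integration by parts gives, for all integers $k,p\geq 0$,
\begin{equation}
\label{moments}
\int_0^\infty s^p\phi_k\,\rd s=\frac{k(k+1)\cdots(k+p)}{p+1},\qquad\int_0^\infty g\,\rd s=m.
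\end{equation}
For a polynomial $q$ one has $L(q\e^{-s})=(2q'-q'')\e^{-s}$. It follows that
\begin{equation}
\label{ode}
L^m(q\e^{-s})=0\quad\text{if }\deg q<m,\qquad L^mg=2^mm\,\e^{-s}=2mL^{m-1}\phi_m.
\end{equation}

\section*{Proof of Theorem \ref{main}}

Let $\eps\leq 1$ and $s:=t/\eps$. On the collar we define
$$v:=\sum_{j=0}^{m-1}\eps^jw_j(y)\,s^j\phi_{m-j}(s)-\eps^2w_2(y)\,g(s).$$
Fix $\zeta\in C_c^\infty([0,\delta))$ with $\zeta=1$ on $[0,\delta/2]$. Our test function is
$$u:=1\ \text{ on }X,\qquad u:=\zeta(t)\,v/w\ \text{ on the collar},\qquad u:=0\ \text{ elsewhere}.$$
For fixed $\eps$ and $t\to 0$ we have $v=\sum_{j<m}w_jt^j+O(t^m)=w+O(t^m)$, that is, $u=1+O(t^m)$. So $u$ is of class $C^{m-1}$, and it is smooth up to $\partial X$ from either side. Hence $u\in H^m(\R^n)$, and Lemma \ref{comparison} applies.

We first estimate $f=Pu$ in $\Omega$. From now on, all $O$-terms are uniform in $y$, $s$ and $\eps$. Write $Q_t=Q_0+tT_t$, with $T_t$ a smooth family of differential operators on $\partial X$. By \eqref{conjugation},
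$$wP(v/w)=\big(L+\eps^2Q_0+\eps^3sT_{\eps s}\big)^mv.$$
The functions $v$ and $(v-\phi_m)/\eps$, and each of their derivatives in $(y,s)$, are bounded by $\e^{-s}$ times a polynomial in $s$ independent of $\eps$. The coefficients of $sT_{\eps s}$ and their derivatives are $O(1+s)$. Since $L$ commutes with $Q_0$, multiplying out the power gives
$$wP(v/w)=L^mv+m\eps^2Q_0L^{m-1}\phi_m+O(\eps^3\e^{-s/2}).$$
By \eqref{ode}, $L^m$ annihilates every $s^j\phi_{m-j}$, and so
$$L^mv=-\eps^2w_2L^mg=-2m\eps^2w_2L^{m-1}\phi_m.$$
As $\phi_m$ does not depend on $y$, we also have $Q_0L^{m-1}\phi_m=2w_2L^{m-1}\phi_m$. The two explicit terms therefore cancel. The terms of $Pu$ in which $\zeta$ is differentiated are supported in $s\geq\delta/(2\eps)$, where $\e^{-s}$ times a polynomial is $O(\eps^3\e^{-s/2})$. Thus $f=O(\eps^3\e^{-s/2})$ on the collar, and $f=0$ beyond it. Because $u=O(1)$ and $\rd x=\eps w^2\,\rd s\,\rd S$, Lemma \ref{comparison} yields
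\begin{equation}
\label{reduction}
n!\omega_nR^{-n}\mathcal{M}_X(R)=\vol_n(X)+\eps\int_{\partial X}\int_0^\infty\zeta wv\,\rd s\,\rd S+O(\eps^4),
\end{equation}
where $\zeta w$ is extended by zero to $t>\delta$.

We now evaluate the inner integral. For all $s\geq 0$ we have $\zeta w=1+\eps w_1s+\eps^2w_2s^2+O(\eps^3s^3)$, and therefore
\begin{align*}
\zeta wv={}&\phi_m+\eps w_1s(\phi_m+\phi_{m-1})\\
&+\eps^2\big(w_1^2s^2\phi_{m-1}+w_2(s^2\phi_m+s^2\phi_{m-2}-g)\big)+O(\eps^3\e^{-s/2}).
\end{align*}
This includes the case $m=2$, since $\phi_0=0$. By \eqref{moments},
$$\int_0^\infty\zeta wv\,\rd s=m+\eps m^2w_1+\eps^2\Big(\frac{m(m^2-1)}{3}w_1^2+\frac{m(2m^2+1)}{3}w_2\Big)+O(\eps^3).$$
By \eqref{taylor}, the coefficient of $\eps$ is $m^2(m-1)H$, and the coefficient of $\eps^2$ is
$$-\frac m2w_1^2+\frac{m(2m^2+1)}{6}(w_1^2+2w_2)=-\frac{m(m-1)^2}{2}H^2+\frac{m(2m^2+1)}{12}\scal.$$
Inserting this into \eqref{reduction} proves the theorem.\qed

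\medskip

Since Theorem \ref{main} contradicts a published result, we add two remarks which can be verified independently of the proof.

\begin{remark}
\label{checks}
The rational functions found in \cite{barcarbs} have the expansions
\begin{align*}
3!\,\mathcal{M}_{B_3}(R)&=R^3+6R^2+12R+6,\\
5!\,\mathcal{M}_{B_5}(R)&=R^5+15R^4+90R^3+255R^2+O(R),\\
7!\,\mathcal{M}_{B_7}(R)&=R^7+28R^6+336R^5+2184R^4+O(R^3).
\end{align*}
Equation \eqref{ball} gives the same fourth coefficients, namely $3\cdot2$, $5\cdot 51$ and $7\cdot 312$.

Balls cannot distinguish $H^2$ from $\scal$, but a cylinder can. Outside the infinite cylinder $r\leq 1$ in $\R^3$, the decaying radial solution of $(R^2-\Delta)^2h=0$ with $h(1)=1$ and $h'(1)=0$ is given by modified Bessel functions:
$$h(r)=\frac{K_1(R)\,rK_1(Rr)-K_0(R)K_0(Rr)}{K_1(R)^2-K_0(R)^2}.$$
Its integral per unit area of the boundary is
$$\int_1^\infty h(r)\,r\,\rd r=\frac{2R^{-2}K_1(R)^2}{K_1(R)^2-K_0(R)^2}=\frac2R+\frac2{R^2}-\frac1{4R^3}+O(R^{-4}).$$
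The coefficient $-\frac14$ is the integrand of \eqref{newformula} for $H=\frac12$ and $\scal=0$. The integrand of \eqref{oldformula}, with the value $\lambda_3=2$ forced by $B_3$, would be $+\frac12$.
\end{remark}

\begin{remark}
\label{gap}
The last step of the proof in \cite{willmore} (we refer to the arXiv version) concerns certain boundary integral operators $A_{j,k}$. It asserts that the part of their symbol two orders below the leading one vanishes at $\xi'=0$. The kernel of $A_{0,n}$ is a nonzero constant times $R^{-1}\e^{-R|x-y|}$. For this operator the assertion means that the expansion of $\int_{\partial X}\e^{-R|x-y|}\,\rd S(y)$, for $x\in\partial X$, has no term of order $R^{-n-1}$. For $X=B_5$, however, the substitution $r=|x-y|$ gives
$$\int_{S^4}\e^{-R|x-y|}\,\rd S(y)=2\pi^2\int_0^2\e^{-Rr}\Big(r^3-\frac{r^5}{4}\Big)\rd r=\frac{12\pi^2}{R^4}-\frac{60\pi^2}{R^6}+O(R^{-\infty}).$$
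So the terms discarded in that step do not all vanish.
\end{remark}

\end{document}
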